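\documentclass[11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand\eq[1]{eq.~(\ref{eq:#1})}
\newcommand{\sn}[1]{\S~\ref{sec:#1}}
\newcommand\vphi{\varphi}
\newcommand\bphi{\bar{\varphi}}
\newcommand\bpsi{\bar{\psi}}
\newcommand\CG{\mathcal{G}}
\newcommand\SF{\mathsf{S}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\tr{\operatorname{tr}}

\title{3d Bosonization with Boundaries in the Planar Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive three-dimensional bosonization on a half-space in the planar limit, at every value of the 't Hooft coupling and with a position-dependent mass. The gap equations of the two sides are related by a Darboux transformation. We construct their scale-invariant solution and find boundary scaling dimensions, correlators and the norm of the displacement operator in closed form.}

\begin{document}
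\maketitle

\section{Introduction}

Chern-Simons theories with fundamental fermions are believed to be equivalent to Chern-Simons theories with Wilson-Fisher (WF) scalars \cite{Giombi,AGY,Aharony,HsinSeiberg}. The strongest evidence for this \emph{bosonization} comes from the planar limit, where all diagrams can be summed in light-cone gauge. Correlators of local operators \cite{AGY,GY,Yacoby} and the data of line defects \cite{Gabai} have been matched in this way as functions of the 't Hooft coupling.

Much less is known when space has an edge. Aitken, Baumgartner, Karch and Robinson \cite{ABKR} proposed dual boundary conditions for the Abelian dualities, overlapping with unpublished proposals of Gaiotto. Their evidence came from anomaly inflow, gapped phases and a lattice construction. The proposal was extended to $U$ and $SU$ gauge groups in \cite{AKR}, and supersymmetric analogues were tested with half-indices in \cite{DGP}. To our knowledge, no boundary scaling dimension or correlator has been computed on both sides of one of the non-supersymmetric pairs. Recent work treats the free fermion \cite{Moy} and Abelian gauge fields with many flavors \cite{Carmi}. The fate of non-Abelian bosonization on AdS$_3$, which is Weyl equivalent to the half-space, is posed as an open problem in \cite{Bhattacharya,Carmi}.

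In this work we solve the half-space problem for the $U(k)\leftrightarrow SU(N)$ pairs of \cite{AKR} at large $N$ and $k$, with any fixed ratio. The fermionic and scalar gap equations turn out to reduce to the same equation for a Schr\"odinger potential. A Darboux transformation of this potential shifts the 't Hooft coupling by one unit, which is the duality map. It exchanges the proposed boundary conditions, and it relates the scalar condensate to the domain wall fermion (DWF). At the critical point, independent calculations on the two sides give the same dimension,
\begin{equation}\label{eq:main}
\widehat\Delta=1+\frac{N}{2(N+k)},
\end{equation}
for the boundary matter operator in the fundamental of $SU(N)$. We also find the one- and two-point functions of the mass operator and the norm of the displacement operator, eqs.~(\ref{eq:onept}), (\ref{eq:twopt}) and (\ref{eq:CD}).

We work within the standard framework of \cite{Giombi,AGY,GY}, namely light-cone Feynman rules and a large $N$ saddle point. Without gauge fields, the reduction to a self-consistent Schr\"odinger problem is due to Bray and Moore \cite{BrayMoore}, and it was studied by inverse scattering in \cite{Rutkevich}. The Darboux transformation \cite{Crum} and the use of squared eigenfunctions to linearize a flow of potentials \cite{GGKM} are classical tools. What is new here is that the Chern-Simons interaction generates such a flow.

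In \sn{review} we state the dualities and fix conventions. In \sn{half} we derive the gap equations and the boundary exponents of each theory separately. The duality is derived in \sn{dualities}. In \sn{conformal} we prove that the scale-invariant solution exists and is unique, and we compute correlators in it. We close with the limitations of the analysis.

\section{Review of non-Abelian dualities}\label{sec:review}

The two dualities of interest are \cite{Aharony,HsinSeiberg}
\begin{align}
\text{I}:&& U(k)_N+\text{WF scalar}\quad&\longleftrightarrow\quad SU(N)_{-k+\frac12}+\text{fermion},\\
\text{II}:&& U(k)_{N-\frac12}+\text{fermion}\quad&\longleftrightarrow\quad SU(N)_{-k}+\text{WF scalar}.
\end{align}
At $N=k=1$ they reduce, up to time reversal, to the seed dualities of \cite{ABKR}. For a theory with $N_c$ colors, let $\kappa$ be the level including its shift by $N_c$, and let $\lambda=N_c/\kappa$. When both sides appear together, we put tildes on the $SU(N)$ side:
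\begin{equation}\label{eq:map}
\kappa=N+k,\qquad \lambda=\frac{k}{N+k},\qquad \tilde\kappa=-\kappa,\qquad \tilde\lambda=\lambda-1 .
\end{equation}

We use Euclidean coordinates $(x^1,x^2,y)$ with $y>0$ and $z=x^1+ix^2$. For a momentum $p$ along the wall we write $P=p_1+ip_2$ and $t=p^2$. A dot denotes $\partial_t$ and a prime denotes $\partial_y$. The $\gamma^\mu$ are the Pauli matrices, with $\gamma^y\psi_\pm=\pm\psi_\pm$, and $D_\mu=\partial_\mu-ib_\mu$. The actions are
\begin{subequations}
\begin{align}
S_{CS}&=\frac{i\kappa}{4\pi}\int \mathrm{Tr}\Big(b\,db-\frac{2i}{3}b^3\Big),\\
S_f&=\int d^3x\,\Big[\bpsi(\gamma^\mu D_\mu+M)\psi+\frac{\kappa M^3}{12\pi}\Big],\\
S_{WF}&=\int d^3x\,\Big[|D_\mu\vphi|^2+\sigma\Big(\bphi\vphi-\frac{\kappa M}{4\pi}\Big)-\frac{\kappa M^3}{48\pi}\Big].
\end{align}
\end{subequations}
As in \cite{AGY,GY}, we cut off $|p|$ at $\Lambda$. We remove the cutoff at fixed $y>0$, with
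\begin{equation}
M=\lambda\Lambda+m(y).
\end{equation}
The profile $m(y)$ is smooth and has finite limits at both ends. It sources the mass operator $J=\delta S/\delta m$. The $M^3$ terms are local counterterms and only affect contact terms.

The boundary conditions are collected in Table~\ref{tab:bc}. Following \cite{AKR}, the gauge field is Neumann on one side and Dirichlet on the other. The fermion condition is the one with no DWF in the phase where the dual scalar is massive. We omit decoupled edge modes that are common to both sides. The $SU(N)$ symmetry on the Dirichlet wall is identified with the flavor symmetry of the edge fermions $\chi$.

\begin{table}
\centering
\begin{tabular}{ccc}
\hline
 & \textbf{$U(k)$ side} & \textbf{$SU(N)$ side}\\
\hline
\textbf{Gauge field} & Neumann & Dirichlet\\
\textbf{Matter, duality I} & $\vphi=0$ & $\psi_-=0$\\
\textbf{Matter, duality II} & $\psi_+=0$ & $\vphi=0$\\
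\hline
\textbf{Additional edge modes} & $N$ chiral fundamentals $\chi$ & None\\
\hline
\end{tabular}
\caption{The pairs of boundary conditions studied in this work.\label{tab:bc}}
\end{table}

\section{Theories on half-space}\label{sec:half}

In this section we treat one theory at a time, with $0<|\lambda|<1$, and make no use of duality.

\subsection{Gauge fields and edge modes}

In our conventions a heavy fermion shifts $\kappa$ by $\frac12\sgn M$. For $M>0$ and $\psi_-|_{y=0}=0$ it has a DWF $\psi_+\propto e^{-My}$, which obeys $D_{\bar z}\psi_+=0$. By the fiducial fermion rule of \cite{ABKR}, the edge modes that accompany a positive level therefore have the action $2\int d^2x\,\bar\chi D_{\bar z}\chi$. At negative level, the Dirichlet wall carries a current algebra of the same chirality, and the boundary condition is $b_{\bar z}|_{y=0}=0$.

In both cases we may choose the light-cone gauge $b_{\bar z}=0$. For the Dirichlet wall the required gauge transformation is trivial at $y=0$, and for the Neumann wall it is unrestricted. In this gauge the $\chi$ are free, with propagator $1/2\pi z$, and
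\begin{equation}
S_{CS}=\frac{\kappa}{\pi}\int d^3x\,\mathrm{Tr}\,b_z\partial_{\bar z}b_y,\qquad
\langle b_y(p,y_1)\,b_z(-p,y_2)\rangle=\frac{2\pi}{i\kappa P}\,\delta(y_1-y_2).
\end{equation}
This action has no $y$ derivative, so the wall does not modify the gauge propagator. The two kinds of wall have the same Feynman rules and are distinguished by the sign of $\lambda$.

\subsection{Gap equations}

We look for saddle points that are invariant under translations and rotations along the wall. Each will be described by a potential $U(t,y)$. Let $f_L$ and $f_R$ solve $f''=Uf$, where $f_L$ obeys the boundary condition, $f_R$ decays at infinity, and $f_Rf_L'-f_R'f_L=1$. The Green's function of $-\partial_y^2+U$ and its diagonal are
\begin{equation}
\CG(y_1,y_2)=f_L(y_<)f_R(y_>),\qquad g=f_Lf_R .
\end{equation}
With $w_{L,R}=f_{L,R}'/f_{L,R}$ we have
\begin{equation}\label{eq:gprime}
g'=2w_Lg-1=2w_Rg+1 .
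\end{equation}
We also define
\begin{equation}
U_0=\lim_{t\to0}U,\qquad U_\infty=\lim_{t\to\infty}(U-t),\qquad
\rho(y)=\int_0^\infty dt\,\Big(g-\frac{1}{2\sqrt t}\Big).
\end{equation}

\subsubsection*{Fermion}

The planar self-energy is a sum of rainbow diagrams \cite{Giombi}, and it is local in $y$. Let $\SF$ be the full propagator at momentum $q$ and coincident $y$. With $K=q_1+iq_2$ and $\gamma_+=\frac12(\gamma^1+i\gamma^2)$, the self-energy is
\begin{equation}\label{eq:rainbow}
-4\pi i\lambda\int\frac{d^2q}{(2\pi)^2}\frac{\gamma^y\SF\gamma_+-\gamma_+\SF\gamma^y}{P-K}
=-4\pi i\lambda\int\frac{d^2q}{(2\pi)^2}\frac{\gamma_+\tr\SF-\SF_{21}}{P-K}.
\end{equation}
The jump of $\SF$ at coincident points is proportional to $\gamma^y$ and drops out. The inverse propagator therefore has the form
\begin{equation}
\begin{pmatrix}\partial_y+\Sigma& iQ/P\\ iP&-\partial_y+\Sigma\end{pmatrix},
\end{equation}
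where $\Sigma$ and $Q$ depend on $t$ and $y$. Its homogeneous solutions are $\psi_-=f$ and $\psi_+=(f'-\Sigma f)/iP$, where $f''=Uf$ and
\begin{equation}\label{eq:UF}
U=Q+\Sigma^2+\Sigma' .
\end{equation}
Inverting the matrix gives
\begin{equation}\label{eq:components}
\begin{aligned}
\SF_{21}&=-iP\,\CG, & \SF_{11}&=\big(\Sigma(y_1)-\partial_{y_1}\big)\CG,\\
\SF_{22}&=\big(\Sigma(y_2)-\partial_{y_2}\big)\CG,\qquad &
\SF_{12}&=\frac{i}{P}\big(\partial_{y_1}-\Sigma(y_1)\big)\big(\partial_{y_2}-\Sigma(y_2)\big)\CG ,
\end{aligned}
\end{equation}
for $y_1\neq y_2$. Hence $\tr\SF=2\Sigma g-g'$ at coincident points.

The angular averages of $1/(P-K)$ and $K/(P-K)$ are $\theta(|p|-|q|)/P$ and $-\theta(|q|-|p|)$. Then \eq{rainbow} becomes
\begin{equation}\label{eq:gapF}
\Sigma=M-\lambda\int_t^{\Lambda^2}dt_1\,g,\qquad Q=t-\lambda\int_0^tdt_1\,(2\Sigma g-g').
\end{equation}
When we differentiate \eq{UF} with respect to $t$, the terms containing $\Sigma g$ cancel, leaving
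\begin{equation}\label{eq:flow}
\dot U=1+2\lambda g' .
\end{equation}
At $t=0$ we are left with two conditions on $\Sigma_0=\Sigma|_{t=0}$,
\begin{equation}\label{eq:dataF}
\Sigma_0^2+\Sigma_0'=U_0,\qquad m=\Sigma_0+\lambda\rho .
\end{equation}
Conversely, given eqs.~(\ref{eq:flow}) and (\ref{eq:dataF}), the functions $\Sigma=\Sigma_0+\lambda\int_0^tg$ and $Q=U-\Sigma^2-\Sigma'$ solve \eq{gapF}.

The second equation in (\ref{eq:gapF}) also gives
\begin{equation}
\langle\bpsi\psi\rangle=-\frac{N_c}{4\pi}\int_0^{\Lambda^2}dt\,\tr\SF=\frac{\kappa}{4\pi}(Q-t)\big|_{t=\Lambda^2}.
\end{equation}
At the cutoff $\Sigma=M$, so $Q=U-M^2-m'$ there. Including the counterterm,
\begin{equation}\label{eq:JF}
\langle J\rangle_f=\frac{\kappa}{4\pi}\,(U_\infty-m').
\end{equation}

\subsubsection*{Scalar}

Here we use the singlet effective action, as was done in the bulk in \cite{Jain}. The field $b_z$ is a Lagrange multiplier, which sets
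\begin{equation}\label{eq:by}
b_y=-\frac{2\pi i}{\kappa}\,\partial_{\bar z}^{-1}\big(\partial_{\bar z}\vphi\,\bphi-\vphi\,\partial_{\bar z}\bphi\big)
=-\frac{2\pi i}{\kappa}\int\frac{d^2p\,d^2q}{(2\pi)^4}\,\frac{P+K}{P-K}\,\vphi_p\bphi_q\,e^{i(p-q)\cdot x}.
\end{equation}
The remaining interaction is $i(\bphi\, b_y\vphi'-\bphi'b_y\vphi)+\bphi\, b_y^2\vphi$. At large $N_c$, each color singlet bilinear is replaced by $N_c\CG$. The angular average of $(P+K)/(P-K)$ is $\sgn(p^2-q^2)$.

We allow a real condensate $\vphi^1=\sqrt{N_c/4\pi}\,v(y)$, and write $n=v^2$. It acts as a mode at $t=0$. The term in \eq{by} with two condensates vanishes, because $v$ does not depend on $\bar z$, so we must set $\sgn(0)=0$. The sextic term simplifies through
\begin{equation}
\sgn(t_1-t_2)\sgn(t_1-t_3)+\text{cyclic}=1,
\end{equation}
which holds unless all three arguments coincide. With $I=\int_0^{\Lambda^2}dt\,g$, the interaction density is $N_c/4\pi$ times
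\begin{equation}
\frac\lambda2\Big[\int dt\,dt_1\,\sgn(t-t_1)\,g(t)g'(t_1)+In'-nI'\Big]+\frac{\lambda^2}{12}\Big[(I+n)^3-n^3\Big].
\end{equation}
The $\sigma$ equation is $\lambda(I+n)=M$. Varying $g$ and $v$, and writing $\sigma_R=\sigma+M^2/4$, we find
\begin{align}
U&=t+\sigma_R+\lambda n'+\lambda\int_0^{\Lambda^2}dt_1\,\sgn(t-t_1)\,g'(t_1),\label{eq:gapB}\\
v''/v&=\sigma_R-\lambda I'-\tfrac14\lambda^2n^2 .\label{eq:gapv}
\end{align}
The $t$ derivative of \eq{gapB} is again \eq{flow}. Its value at the cutoff only fixes $\sigma_R=U_\infty-m'$, and so
\begin{equation}\label{eq:JB}
\langle J\rangle_{WF}=-\frac{\kappa}{4\pi}\,\sigma_R=-\frac{\kappa}{4\pi}\,(U_\infty-m').
\end{equation}

Comparing \eq{gapB} at $t\to0$ with \eq{gapv} gives $U_0=v''/v+\lambda n'+\frac14\lambda^2n^2$. This says that $v\exp(\frac\lambda2\int_0^yn)$ solves $f''=U_0f$. Since $v$ obeys the same boundary condition as the other modes, this solution is proportional to $f_L$. The scalar problem thus reduces to \eq{flow} together with
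\begin{equation}\label{eq:dataB}
n'=2n\,w_L|_{t=0}-\lambda n^2,\qquad m=\lambda(\rho+n),
\end{equation}
where $n\geq0$ vanishes at the wall. As a check, a homogeneous state with $U=t+c^2$ and $n\neq0$ has $\rho=-c$ and $n=2c/\lambda$. Then $m=(2-\lambda)c$, which is the known gap equation of the Higgs phase \cite{Choudhury}. On the $SU(N)$ side we set $n=0$, since a condensate would break the symmetry of the boundary current algebra.

\subsection{Boundary conditions}\label{sec:bc}

The potential is singular at the wall, so we must say precisely which solutions we consider. We call a smooth real solution of \eq{flow} \emph{regular} if $f_L$ and $f_R$ are positive (there are no tachyons) and the following hold.
\begin{enumerate}
\item As $y\to\infty$, $U\to t+c^2$ for a constant $c\geq0$.
\item As $t\to\infty$ at fixed $y$, the limit $U_\infty$ exists and $w_{L,R}=\pm\sqrt t+O(t^{-1/2})$.
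\item As $t\to0$, $w_L$ (for $\lambda>0$) or $w_R$ (for $\lambda<0$) has a finite limit.
\item As $y\to0$, $f_L\propto y^\alpha(1+o(1))$, where $\alpha>-\frac12$ and the coefficient are independent of $t$. In addition,
\begin{equation}\label{eq:BC}
f_L^2\,(\dot w_L-\lambda g)\to0 .
\end{equation}
\end{enumerate}
It is part of the definition that these limits may be differentiated in $t$ and $y$, and that those at the wall may be integrated in $t$. Note that \eq{BC} is automatic when $\alpha>\frac12$.

Equation~(\ref{eq:BC}) is the common form of the matter conditions in Table~\ref{tab:bc}. For the scalar, $\vphi=0$ means $\alpha>0$. A local boundary condition is the same for all momenta, so the Wronskian of $f_L$ at two values of $t$ vanishes at the wall. This gives $f_L^2\dot w_L\to0$, which is \eq{BC} because $f_L^2g\to0$.

For the fermion, $\Sigma\simeq s/y$ near the wall. We take $|s|<\frac12$, the range connected to the free theory. The Dirac equation allows the behaviors $\psi_-\sim y^{s}$ and $\psi_+\sim y^{-s}$, and the boundary condition removes one of them.
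\begin{quote}
\textbf{$\psi_+=0$:} Here $\alpha=s$ and $f_L^2(w_L-\Sigma)\to0$, whose $t$ derivative is \eq{BC}. At $p=0$ the two components decouple and $\psi_+$ vanishes identically, so $\Sigma_0=w_L|_{t=0}$.

\textbf{$\psi_-=0$:} Here $\alpha=1-s>\frac12$, so $y\Sigma_0\to1-\alpha$ at the wall.
\end{quote}

We can now integrate \eq{flow} once. For either solution, $U=w^2+w'$ implies $(f^2\dot w)'=f^2\dot U$. Also, \eq{gprime} implies $(f_{L,R}^2\,g)'=f_{L,R}^2(2g'\pm1)$. Therefore
\begin{equation}
\big[f_{L,R}^2(\dot w_{L,R}-\lambda g)\big]'=(1\mp\lambda)f_{L,R}^2 .
\end{equation}
Using \eq{BC} and the exponential decay of $f_R$, we obtain
\begin{align}
\dot w_L&=\lambda g+(1-\lambda)\,\tilde g,\qquad \tilde g\equiv f_L^{-2}\int_0^yf_L^2,\label{eq:wL}\\
\dot w_R&=\lambda g-(1+\lambda)\,f_R^{-2}\int_y^\infty f_R^2 .\label{eq:wR}
\end{align}
The two terms in \eq{wL} have the same sign for $\lambda>0$, as do those in \eq{wR} for $\lambda<0$. Condition 3 thus ensures that $\rho$ converges at $t=0$.

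\subsection{Boundary exponents}\label{sec:exponents}

Set $m=0$ and consider a scale-invariant regular solution. With $\xi=|p|y$, write
\begin{equation}
w_L=Z(\xi)/y,\qquad g=G(\xi)/|p|,\qquad \tilde g=\tilde G(\xi)/|p| .
\end{equation}
On these functions a prime means $d/d\xi$. Equations (\ref{eq:gprime}) and (\ref{eq:wL}) become
\begin{equation}\label{eq:ODE}
G'=\frac{2ZG}{\xi}-1,\qquad \tilde G'=1-\frac{2Z\tilde G}{\xi},\qquad Z'=2\lambda G+2(1-\lambda)\tilde G .
\end{equation}
At $\xi=0$ we have $Z=\alpha$ and $G\tilde G=0$. At infinity, $Z-\xi\to0$ and $G,\tilde G\to\frac12$. Since $(G\tilde G)'=G-\tilde G$, the integrand of $\rho$ is a total derivative:
\begin{equation}\label{eq:rho}
y\rho=\int_0^\infty d\xi\,(2G-1)=\Big[Z-\xi+2(1-\lambda)G\tilde G\Big]_0^\infty=\frac{1-\lambda}{2}-\alpha .
\end{equation}
For the scalar, $n\propto1/y$ is excluded by the boundary condition, so $\rho=0$. For the fermion, $\Sigma_0=-\lambda\rho$ must equal $\alpha/y$ or $(1-\alpha)/y$. In the three cases,
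\begin{equation}\label{eq:alpha}
\alpha=\frac{1-\lambda}{2}\quad(\vphi=0),\qquad
\alpha=-\frac\lambda2\quad(\psi_+=0),\qquad
\alpha=1-\frac\lambda2\quad(\psi_-=0).
\end{equation}
The respective boundary fields are defined by $\vphi\simeq y^\alpha\hat\vphi$, $\psi_-\simeq y^\alpha\hat\psi_-$ and $\psi_+\simeq y^{\alpha-1}\hat\psi_+$. Each has dimension $1-\lambda/2$.

On the $SU(N)$ side the boundary field is a physical operator. On the $U(k)$ side it must be contracted with $\bar\chi$, which is free and has dimension $\frac12$. The physical dimensions agree,
\begin{equation}
1-\frac{\tilde\lambda}{2}=\Big(1-\frac\lambda2\Big)+\frac12 ,
\end{equation}
and their common value is \eq{main}. The operator has spin $\frac12$ in duality I and spin $0$ in duality II.

\section{Dualities including boundaries}\label{sec:dualities}

We now restore $m(y)$ and use the notation of \eq{map}, with $0<\lambda<1$. A bounded mass is negligible close to the wall, so we consider regular solutions with the exponents (\ref{eq:alpha}). On the $U(k)$ side we write $f=f_L\simeq y^\alpha$ and $w=w_L$, and we denote their limits at $t=0$ by $f_0$ and $w_0$.

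In duality I we impose one further infrared condition. On the scalar side, $f_0$ should behave as $y^\alpha$ at the wall and should not be square integrable at infinity. This says that the scalar has no massless bound state. On the fermion side we require the same of $1/\tilde f_R$ at $t=0$, which says that $\tilde f_R$ remains the smaller solution at infinity. Our main result is the following.
\begin{quote}
\textbf{Planar duality:} In both I and II, the map $\tilde U=U-2w'$ gives a bijection between the solutions of the two sides with the same $m(y)$. Corresponding solutions have the same $\langle J(y)\rangle$. The boundary operators of \sn{exponents} have the same two-point function at separated points, up to an $m$-independent normalization. In duality I, the scalar has a condensate if and only if the fermion has a DWF.
\end{quote}
Since $\langle J\rangle$ is the derivative of the free energy with respect to $m$, the free energies agree up to a constant along any smooth family of solutions. The same then holds for all correlators of $J$ at zero momentum along the wall.

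\subsection{Darboux transformation}

Take a regular solution at coupling $\lambda$ with $|\alpha|<\frac12$, and define
\begin{equation}\label{eq:darboux}
\tilde U=U-2w'=w^2-w',\qquad \tilde f_R=\frac1f,\qquad \tilde f_L=\frac1f\int_0^yf^2 .
\end{equation}
The functions $\tilde f_{L,R}$ are positive, solve $\tilde f''=\tilde U\tilde f$, and have unit Wronskian. Their product is the function $\tilde g$ of \eq{wL}. That equation then gives
\begin{equation}\label{eq:shift}
\dot{\tilde U}=1+2\lambda g'-2\dot w'=1+2(\lambda-1)\,\tilde g' .
\end{equation}
This is \eq{flow} at the dual coupling $\tilde\lambda$. The new exponent is $\tilde\alpha=\alpha+1>\frac12$, so \eq{BC} holds. Conditions 1--3 follow from $\tilde w_R=-w$, $\tilde w_L=-w+1/\tilde g$ and \eq{wL}.

Conversely, take a regular solution at coupling $\lambda-1$ with $\frac12<\tilde\alpha<\frac32$. Define $f=1/\tilde f_R$, which behaves as $y^{\tilde\alpha-1}$, and set $U=f''/f$ and $f_R=f\int_y^\infty f^{-2}$. Since $\tilde f_L/\tilde f_R$ vanishes at the wall, $\tilde f_L$ is given by \eq{darboux}. Equation~(\ref{eq:wR}) for the tilded theory reads $-\dot w=(\lambda-1)\tilde g-\lambda g$, which is \eq{wL}. This implies both \eq{BC} and, by reversing \eq{shift}, \eq{flow}. The other regularity conditions follow as before. The transformation is therefore a bijection.

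By \eq{alpha}, the shift $\alpha\to\alpha+1$ takes the exponent of each $U(k)$ theory to that of its partner in Table~\ref{tab:bc}. Condition 2 gives $w'\to0$ at large $t$, and it allows us to integrate \eq{wL} over all $t$. The results are
\begin{equation}\label{eq:dict}
\tilde U_\infty=U_\infty,\qquad \tilde\lambda\tilde\rho=\lambda\rho+w_0 .
\end{equation}
Since $\tilde\kappa=-\kappa$, eqs.~(\ref{eq:JF}) and (\ref{eq:JB}) agree as soon as the masses do. It remains to match the data at $t=0$ and the boundary correlators. For the latter we define
\begin{equation}
D(t)=\lim_{y_1,y_2\to0}(y_1y_2)^{-\alpha}\,\CG(y_1,y_2)=\int_0^\infty\frac{dy}{f^2},
\end{equation}
so that $g\simeq D\,y^{2\alpha}$ near the wall. Multiplication by $z$ acts on Fourier transforms as $2i\partial_{\bar P}$.

\subsection{Bosonization}

\subsubsection*{$U(k)$ Scalar = $SU(N)$ Fermion}

We relate the remaining data by
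\begin{equation}\label{eq:Sn}
\tilde\Sigma_0=\lambda n-w_0 .
\end{equation}
Using $\tilde U_0=w_0^2-w_0'$ and \eq{dict}, we find
\begin{equation}
\tilde\Sigma_0^2+\tilde\Sigma_0'-\tilde U_0=\lambda\,(n'-2w_0n+\lambda n^2),\qquad
\tilde\Sigma_0+\tilde\lambda\tilde\rho=\lambda(\rho+n).
\end{equation}
Thus eqs.~(\ref{eq:dataF}) and (\ref{eq:dataB}) are equivalent, with the same $m(y)$. The fermion condition $y\tilde\Sigma_0\to1-\tilde\alpha$ becomes $yn\to0$.

We must check that a fermionic solution gives an admissible condensate. The nonzero solutions of the equation for $n$ are
\begin{equation}
n=\frac{f_0^2}{c_0+\lambda\int_0^yf_0^2}.
\end{equation}
If $c_0<0$ there is a pole at finite $y$, because $f_0$ is not square integrable. If $c_0=0$ then $yn\not\to0$. Hence $c_0>0$, and $n$ is positive, with $n\simeq\hat n\,y^{2\alpha}$ and $\hat n=1/c_0$.

The candidate DWF is $\psi_+=\exp(-\int\tilde\Sigma_0)$. For $n=0$ it is proportional to $f_0$, which is not normalizable. For $n\neq0$ it is proportional to $f_0/(c_0+\lambda\int_0^yf_0^2)$, which is normalizable. So the DWF exists exactly when the scalar condenses.

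For the boundary correlator, $\partial_t\tilde\Sigma=\tilde\lambda\tilde g$ and eqs.~(\ref{eq:wL}) and (\ref{eq:Sn}) give $w+\tilde\Sigma=\lambda(n+\int_0^tg)$. Near the wall,
\begin{equation}
(\partial_y-\tilde\Sigma)\tilde f_L\simeq y^\alpha,\qquad
(\partial_y-\tilde\Sigma)\tilde f_R=-\frac{w+\tilde\Sigma}{f}\simeq-\lambda\,y^\alpha\Big(\hat n+\int_0^tD\Big).
\end{equation}
By \eq{components}, the propagator of $\hat\psi_+$ is $-i\lambda P^{-1}(\hat n+\int_0^tD)$. Using $\partial_{\bar P}P^{-1}=\pi\delta^2(p)$, we have
\begin{equation}
2i\partial_{\bar P}\Big[-\frac{i\lambda}{P}\Big(\hat n+\int_0^tD\Big)\Big]=2\lambda\big[D(t)+\pi\hat n\,\delta^2(p)\big].
\end{equation}
The bracket on the right is the color-averaged propagator of $\hat\vphi$, including the condensate. Dividing by $z$ supplies the propagator of $\chi$. Summing over the $k$ colors, the two-point functions agree under
\begin{equation}
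\hat\psi_+\quad\longleftrightarrow\quad\sqrt{4\pi/\kappa}\;\bar\chi\hat\vphi ,
\end{equation}
up to a phase convention. In particular, the residue of the DWF pole is fixed by the boundary value of the condensate.

\subsubsection*{$U(k)$ Fermion = $SU(N)$ Scalar}

Here the boundary condition fixes $\Sigma_0=w_0$, which solves the first equation in (\ref{eq:dataF}) identically. By \eq{dict}, the second reads $m=\tilde\lambda\tilde\rho$. This is \eq{dataB} for the $SU(N)$ scalar, so the solutions again correspond with the same $m(y)$.

For the boundary correlator, \eq{darboux} gives
\begin{equation}
\lim_{y_1\to0}y_1^{-\tilde\alpha}\,\tilde\CG(y_1,y)=\frac{1}{(2\alpha+1)f(y)} .
\end{equation}
Terms independent of $t$ are contact terms, so we only need the $t$ derivative. Since $\tilde g=O(y)$ is smaller than $g$ near the wall,
\begin{equation}
\partial_t\log f=\int_0^y\dot w\simeq\frac{\lambda D\,y^{2\alpha+1}}{2\alpha+1}.
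\end{equation}
With $2\alpha+1=1-\lambda$, the propagator $\tilde D$ of $\hat\vphi$ obeys $\partial_t\tilde D=-\lambda D/(1-\lambda)^2$. Equivalently,
\begin{equation}
2i\partial_{\bar P}\tilde D=\frac{2\lambda}{(1-\lambda)^2}\,(-iPD).
\end{equation}
By \eq{components}, $-iPD$ is the propagator of $\hat\psi_-$. The two-point functions therefore agree under
\begin{equation}
(1-\lambda)\,\hat\vphi\quad\longleftrightarrow\quad\sqrt{4\pi/\kappa}\;\bar\chi\hat\psi_- .
\end{equation}
This completes the derivation of the planar duality.

\section{The conformal point}\label{sec:conformal}

So far we have assumed that a scale-invariant solution exists. We now construct it and then compute correlators of $J$ in it.

\subsection{Existence and uniqueness}

By \sn{dualities} it is enough to treat the $U(k)$ side. Both exponents that occur there are covered by the following statement.
\begin{quote}
\textbf{Scale-invariant solution:} For $0<\lambda<1$ and $-\frac\lambda2\leq\alpha<\frac12$, there is exactly one scale-invariant regular solution with exponent $\alpha$.
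\end{quote}
Let $F=\xi^\alpha\exp\int_0^\xi d\xi_1\,(Z-\alpha)/\xi_1$. Any such solution has
\begin{equation}\label{eq:shoot}
G=F^2\Big(C-\int_0^\xi F^{-2}\Big),\qquad \tilde G=F^{-2}\int_0^\xi F^2
\end{equation}
for some constant $C$. For each $C$, the integrated form of the $Z$ equation in (\ref{eq:ODE}) is a contraction near $\xi=0$ in the norm $\sup\xi^{-1-2\alpha}|Z-\alpha|$. This gives a unique local solution, continuous in $C$. It extends as long as $Z$ is finite, and $Z$ increases while $G>0$.

The system has a first integral. Define
\begin{equation}
Y=Z+\lambda-\tfrac12,\qquad h=\xi+2\lambda G,\qquad \tilde h=\xi-2(1-\lambda)\tilde G .
\end{equation}
Then $Y'=h-\tilde h$, $\xi h'=2Zh-2\xi Y$ and $\xi\tilde h'=2\xi Y-2Z\tilde h$. Hence $(h\tilde h)'=(Y^2)'$, and
\begin{equation}\label{eq:integral}
Y^2-h\tilde h=\nu^2,\qquad \nu\equiv\alpha+\lambda-\tfrac12 .
\end{equation}

\subsubsection*{Existence}

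Let $r=2ZG/\xi$. Let $A$ be the set of $C$ for which $G$ becomes negative. Let $B$ be the set for which $G$ stays positive until the solution enters the region $Z>1$, $r>2$. Both sets are open, and $A$ contains all $C\leq0$. In that region,
\begin{equation}
G'=r-1>0,\qquad \xi r'=2GZ'+2Z(r-1)-r>0 ,
\end{equation}
so the solution never leaves it. Thus $A$ and $B$ are disjoint.

The set $B$ contains all large $C$. Indeed, $F\geq\xi^\alpha$ while $G>0$. For $\xi\leq1$ this gives $G\geq C_1\xi^{2\alpha}$, with $C_1=C-1/(1-2\alpha)$. If $C_1$ is large, $Z$ reaches $2$ at some $\xi\leq1$, and there $r\geq4C_1>2$.

Since the real line is connected, some $C$ lies in neither set. For this value $G>0$ throughout, because $G'=-1$ at any zero. Once $Z>1$ we also have $G\leq\xi/Z$ and $\tilde G'\leq1$. So $Z$ cannot blow up and the solution is global. If $Z$ were bounded, $\tilde G$ would grow linearly, which contradicts the $Z$ equation. Hence $Z\to\infty$, and both $G$ and $\tilde G$ are $o(\xi)$. Equation~(\ref{eq:integral}) then gives $Z/\xi\to1$. It follows that $G$ is bounded, which forces
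\begin{equation}\label{eq:Gdecay}
G=F^2\int_\xi^\infty F^{-2}.
\end{equation}

The kernels in \eq{Gdecay} and in $\tilde G$ now decay exponentially away from the diagonal. So $G-\frac12$ and $\tilde G-\frac12$ obey any power-law bound that $Z/\xi-1$ obeys. Inserting $G,\tilde G=\frac12+o(1)$ in \eq{integral} gives $Z=\xi+o(1)$. This improves the estimate to $G,\tilde G=\frac12+o(1/\xi)$, and a second insertion gives
\begin{equation}\label{eq:asym}
Z=\xi+\frac{\nu^2-\frac14}{2\xi}+o(1/\xi),\qquad G,\,\tilde G=\tfrac12+O(\xi^{-2}).
\end{equation}
These are the limits required in \sn{bc}. Finally, $U=w^2+w'$ obeys \eq{flow}, since
\begin{equation}
2w\dot w+\dot w'=\lambda(2g'+1)+(1-\lambda).
\end{equation}

\subsubsection*{Uniqueness}

Since $Z\geq\alpha\geq-\lambda/2$, we have $\tilde G\leq\xi/(1-\lambda)$, and so $h+\tilde h>0$. Suppose that two regular solutions have $C^{(1)}>C^{(2)}$. Then $Z_1>Z_2$ for small $\xi$. As long as this holds, \eq{shoot} gives $G_1>G_2$ and $\tilde G_1<\tilde G_2$, so that $h+\tilde h$ is larger for the first solution.

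At a first crossing of $Z_1$ and $Z_2$, the products $h\tilde h$ would be equal by \eq{integral}. But $Z'^2=(h+\tilde h)^2-4h\tilde h$ would then give $Z_1'>Z_2'$, which is impossible at such a crossing. Hence $Z_1>Z_2$ and $G_1>G_2$ everywhere. However, $Z_1>Z_2$ and \eq{Gdecay} give $G_1<G_2$, a contradiction.

\subsection{Correlators}

We compute on the scalar side, and denote its parameters by $\kappa_B$ and $\lambda_B$. Thus $\lambda_B=k/(N+k)$ in duality I and $\lambda_B=-N/(N+k)$ in duality II. In both cases $\nu^2=\lambda_B^2/4$. By \eq{asym}, $y^2(U-t)$ is a bounded function of $\xi$. For the scalar it tends to $(\lambda_B^2-1)/4$ at both ends. Equation~(\ref{eq:JB}) gives
\begin{equation}\label{eq:onept}
\langle J\rangle=\frac{a_J}{y^2},\qquad a_J=\frac{\kappa_B\,(1-\lambda_B^2)}{16\pi}.
\end{equation}

\subsubsection*{Linear response}

Fix $\omega>0$ and set $E=t+\omega^2$. Let $\Phi$ solve $\Phi''=(U-E)\Phi$ and obey the boundary condition, with $\Phi\to\sin(\omega y+\vartheta)$ at large $y$. Define $X=g\Phi'-\frac12g'\Phi$. Equation~(\ref{eq:flow}) and the identity $g'''=4Ug'+2U'g$ give
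\begin{equation}
\dot\Phi''=(U-E)\dot\Phi+2\lambda_Bg'\Phi,\qquad X''=(U-E)X-2Eg'\Phi .
\end{equation}
So $\dot\Phi+\lambda_BX/E$ solves the same equation as $\Phi$.

It also obeys the boundary condition. To see this, write $\Phi=\beta f_L$, where $\beta'=O(y)$ and $\beta''=O(1)$. Then $X/f_L=\beta/2+g\beta'$. The Wronskians of $X$ and $\dot\Phi$ with $f_L$ vanish at the wall, because $\alpha>0$ and $f_L^2\dot w_L\to0$.

The combination is therefore a multiple of $\Phi$. At large $y$ it tends to $(\dot\vartheta+\lambda_B\omega/2|p|E)\cos(\omega y+\vartheta)$, so the multiple is zero:
\begin{equation}\label{eq:lax}
\dot\Phi=-\frac{\lambda_B}{E}X,\qquad \vartheta(t)=\vartheta(0)-\lambda_B\arctan\frac{|p|}{\omega}.
\end{equation}
As $t\to0$ or $t\to\infty$, the function $\Phi$ tends to a solution of Bessel's equation. At $t=0$ the boundary condition selects the index $-\lambda_B/2$. The total phase shift $-\pi\lambda_B/2$ then raises the index by $\lambda_B$:
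\begin{equation}
\Phi_0^2=\frac{\pi\omega y}{2}\,J_{-\lambda_B/2}(\omega y)^2,\qquad
\Phi_\infty^2=\frac{\pi\omega y}{2}\,J_{\lambda_B/2}(\omega y)^2 .
\end{equation}

We claim that $\delta U=(\Phi^2)'$ solves the linearization of \eq{flow}. For $f=f_{L,R}$, let $W=f\Phi'-f'\Phi$. Then $W'=-Ef\Phi$, and so $2f^2(\Phi^2)'=(f^2\Phi^2-W^2/E)'$. First-order perturbation theory gives
\begin{equation}
\delta g=-\int_0^\infty dy_1\,\CG(y,y_1)^2\,\delta U(y_1)=\frac{f_R^2W_L^2-f_L^2W_R^2}{2E}=-\frac{\Phi X}{E}=\frac{\partial_t\Phi^2}{2\lambda_B}.
\end{equation}
Hence $\partial_t\,\delta U=2\lambda_B\,\delta g'$, as claimed. By eqs.~(\ref{eq:dataB}) and (\ref{eq:JB}), this perturbation has
\begin{equation}
\delta m=\tfrac12\big(\Phi_\infty^2-\Phi_0^2\big),\qquad
\delta\langle J\rangle=-\frac{\kappa_B}{8\pi}\big(\Phi_\infty^2+\Phi_0^2\big)' .
\end{equation}

We now superpose these solutions with weight $\omega^{-\Delta}d\omega$, for $1<\mathrm{Re}\,\Delta<2-|\lambda_B|$. The required Weber-Schafheitlin integral is \cite{Watson}
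\begin{equation}
\int_0^\infty du\,u^{1-\Delta}J_\mu(u)^2=\frac{\Gamma(\Delta-1)\,\Gamma(\mu+1-\frac\Delta2)}{2^{\Delta-1}\,\Gamma(\frac\Delta2)^2\,\Gamma(\mu+\frac\Delta2)} .
\end{equation}
By the reflection formula, the ratio of its values at $\mu=\lambda_B/2$ and $\mu=-\lambda_B/2$ is $\sin\frac{\pi(\Delta+\lambda_B)}{2}\big/\sin\frac{\pi(\Delta-\lambda_B)}{2}$. Therefore
\begin{equation}\label{eq:response}
\delta m=y^{\Delta-1}\quad\Longrightarrow\quad
\delta\langle J\rangle=-\frac{\kappa_B}{4\pi}\cot\frac{\pi\lambda_B}{2}\;(\Delta-1)\tan\frac{\pi\Delta}{2}\;y^{\Delta-2}.
\end{equation}
A second solution with the same source and scaling would correspond to a boundary operator of dimension $\Delta$ or $2-\Delta$. For generic $\Delta$, \eq{response} is thus the linear response.

\subsubsection*{Boundary data}

Since $\delta\langle J\rangle=-\int\langle JJ\rangle_c\,\delta m$, \eq{response} gives the Mellin transform of the two-point function integrated along the wall. In a boundary conformal field theory this integral determines the full two-point function \cite{MO95}. This is the first place where we use conformal invariance, rather than only scale invariance. With $r_\pm^2=|x_{12}|^2+(y_1\pm y_2)^2$, the result is
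\begin{equation}\label{eq:twopt}
\langle JJ\rangle_c=C_J\Big(\frac{1}{r_-^4}-\frac{1}{r_+^4}\Big),\qquad C_J=\frac{\kappa_B}{4\pi^3}\cot\frac{\pi\lambda_B}{2}.
\end{equation}
To verify it, use $\int d^2x\,r_\pm^{-4}=\pi/(y_1\pm y_2)^2$ and the finite-part integral
\begin{equation}
\int_0^\infty du\,u^{\Delta-1}\Big[\frac{1}{(1-u)^2}-\frac{1}{(1+u)^2}\Big]=\pi(\Delta-1)\tan\frac{\pi\Delta}{2}.
\end{equation}

A boundary primary of dimension $\Delta$ contributes a term $y_1^{\Delta-2}$ to the integrated correlator. Only odd positive powers occur. So $J$ couples to scalar primaries of dimensions
\begin{equation}
\Delta=3,\,5,\,7,\,\dots
\end{equation}
at every coupling. None of these is relevant. The presence of $\Delta=3$, which we did not impose, is a check: the displacement operator $\mathsf D$ must appear whenever $a_J\neq0$.

We identify this operator with $\mathsf D$, which is the only singlet scalar primary of dimension 3 in the free fermion limit. Write $\langle\mathsf D(x)\mathsf D(0)\rangle=C_{\mathsf D}/|x|^6$ and $J\supset b_{\mathsf D}\,y\,\mathsf D$. At large separation, \eq{twopt} gives $b_{\mathsf D}^2C_{\mathsf D}=8C_J$. The Ward identity equates the integral over the wall of $\langle J\mathsf D\rangle=b_{\mathsf D}C_{\mathsf D}\,y/(x^2+y^2)^3$ with $\partial_y\langle J\rangle$, up to a sign convention. Hence $|b_{\mathsf D}|C_{\mathsf D}=4|a_J|/\pi$, and
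\begin{equation}\label{eq:CD}
C_{\mathsf D}=\frac{2a_J^2}{\pi^2C_J}=\frac{N+k}{32\pi}\,(1-\lambda_B^2)^2\,\tan\frac{\pi|\lambda_B|}{2}.
\end{equation}

These results can be compared with known ones in three ways. The coefficient $C_J$ agrees with the bulk two-point function of \cite{GY} at all couplings. As $\lambda_B\to0$ we recover $\langle\sigma\rangle=-1/4y^2$ and a boundary field of dimension 1, which is the ordinary transition \cite{BrayMoore}. As $|\lambda_B|\to1$ the scalar is infinitely strongly coupled. Per color of the dual fermion we then find
\begin{equation}
|a_J|\to\frac{1}{8\pi},\qquad C_J\to\frac{1}{8\pi^2},\qquad C_{\mathsf D}\to\frac{1}{4\pi^2},
\end{equation}
which are the values for a free Dirac fermion with a chiral boundary condition \cite{MO93}.

\section{Discussion and Conclusion}

We have derived the boundary dualities of Table~\ref{tab:bc} in the planar limit. The fermionic and scalar theories obey the same equation, \eq{flow}, and a Darboux transformation changes its coupling from $\lambda$ to $\lambda-1$. The edge modes that \cite{ABKR,AKR} introduced to cancel anomalies are also needed dynamically. They supply the missing $\frac12$ in the boundary dimension and the factor $1/z$ in the boundary correlator, both at and away from the critical point.

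The analysis has several limitations. It holds at leading order in $1/N$, so it does not prove the Abelian case $N=k=1$. It concerns the regular saddle points defined in \sn{bc}, and we have not compared their free energy with that of less symmetric configurations. The correspondence between solutions holds for general $m(y)$, but we have proved existence and uniqueness only at $m=0$. In particular, we have not analyzed how the Higgs phase of the $SU(N)$ scalar is realized without an explicit condensate.

Among bulk operators we have matched only $J$. Extending the map to the currents would require perturbations that carry angular momentum along the wall, and would give the spinning boundary spectrum. Equation~(\ref{eq:flow}) is local in $y$ and does not depend on the scalar potential. It should therefore also be a useful starting point for interfaces, the extraordinary transition, and the theories with a sextic coupling.

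\end{document}
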